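\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=teal]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Density Problem}

\title{Density for reducible convex projective surface groups}
\author{Claude}
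\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analogue of the Bers--Sullivan--Thurston density theorem for closed surface groups acting on convex domains in $\RP^3$. We prove that a discrete and faithful representation into $\SL(4,\R)$ that preserves a properly convex domain, and is not Zariski dense, is a limit of convex cocompact representations. The new case is the reducible one. We also determine the semisimple reducible limits: they are the sums of a Hitchin representation into $\SL(3,\R)$ and an arbitrary positive character, although only a bounded set of characters gives Anosov sums. The Zariski dense case remains open.
\end{abstract}

\section{Introduction}

In this paper we study limits of convex cocompact surface groups acting on $\RP^3$. Let $S$ be a closed oriented surface of genus at least $2$, and let $\Gamma=\pi_1S$. Call an open convex cone \emph{sharp} if it is nonempty and its closure contains no line. We consider the spaces
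\begin{align*}
\cD&=\{\rho:\Gamma\to\SL(4,\R)\text{ discrete, faithful, preserving a sharp cone}\},\\
\cC&=\{\rho\in\cD\text{ projective Anosov}\}.
\end{align*}
A representation preserving a properly convex domain preserves a sharp cone after multiplication by a sign character. With this choice of signs, $\cC$ is the set of faithful, strongly convex cocompact representations \cite{DGK}.

The intersection of $\cD$ with $\Hom(\Gamma,\SO_\circ(3,1))$ is the space of Kleinian surface groups. The density theorem says that each of these is a limit of quasi-Fuchsian groups. The projective version of this statement is the following.

\begin{problem}
Is every representation in $\cD$ a limit of representations in $\cC$?
\end{problem}

We do not answer this in full. We answer it for all representations that are not Zariski dense.

\begin{maintheorem}\label{main:density}
If $\rho\in\cD$ is not Zariski dense in $\SL(4,\R)$, then $\rho\in\overline\cC$. In particular, every reducible representation in $\cD$ is a limit of convex cocompact representations.
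\end{maintheorem}

Closures are taken in $\Hom(\Gamma,\SL(4,\R))$, so the theorem includes representations that are not semisimple. Its irreducible part reduces quickly to the Kleinian theorem. The work is in the reducible part, which has no Kleinian counterpart.

\subsection{Main results}

We freely multiply representations by positive characters. A representation with positive determinant is said to lie in $\cC$, $\overline\cC$ or $\cD$ if its multiple of determinant one does.

Let $\sigma:\Gamma\to\SL(3,\R)$ be Hitchin, so that it preserves a sharp cone $C\subset W=\R^3$. For $\gamma\ne1$, let $\mu_1(\gamma)>\mu_2(\gamma)>\mu_3(\gamma)>0$ be the eigenvalues of $\sigma(\gamma)$. For every character $\chi:\Gamma\to\R_{>0}$, the sum $\sigma\oplus\chi$ preserves $C\times\R_{>0}$ and lies in $\cD$. Say that $\chi$ is \emph{large} if
\[
\chi(c)>\mu_1(c)\quad\text{for some }c\in\Gamma\setminus\{1\}.
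\]
All characters outside a compact subset of $\Hom(\Gamma,\R_{>0})$ are large.

If $\chi$ is large, then the attracting line of $(\sigma\oplus\chi)(c)$ is fixed by all of $\Gamma$. Hence $\sigma\oplus\chi$ is not projective Anosov, and neither is any nearby reducible representation. The top eigenvalue lies in one summand for $c$ and in the other for $c^{-1}$. Nevertheless, an arbitrarily small perturbation can separate the top two eigenvalues uniformly.

\begin{maintheorem}\label{main:semisimple}
For a semisimple reducible representation $\rho:\Gamma\to\SL(4,\R)$, the following are equivalent.
\begin{enumerate}
\item $\rho\in\overline\cC$.
\item $\rho\in\cD$.
\item Up to conjugation and multiplication by a positive character, $\rho=\sigma\oplus\chi$, where $\sigma$ is Hitchin and $\chi:\Gamma\to\R_{>0}$ is any character.
\end{enumerate}
\end{maintheorem}

The perturbations have two off-diagonal blocks, which are cocycles $u$ and $v$ with values in dual modules. We call a cocycle \emph{convex} if it measures the failure of invariance of a convex function, on $C$ for $u$ and on the dual cone for $v$ (Definition \ref{def:convex}). Convexity gives each block a sign along the geodesic flow. When the signs are strict and correctly matched, a path with this first-order term enters $\cC$ (Theorem \ref{thm:cones}).

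Because $S$ is closed, such a path can exist only if the cup product $u\cup v$ vanishes. To approximate a given non-semisimple representation we must solve this equation with $u$ prescribed.

\begin{theorem}\label{thm:orthogonal}
Suppose that $\chi$ is large. For every convex cocycle $u$ there is a convex cocycle $v$ in the dual module, not a coboundary, with $u\cup v=0$.
\end{theorem}

The proof is by duality. An obstruction would be an equivariant family of lines in an affine $3$-space with no real focal points. We rule this out by applying Stokes' theorem on the boundary of an invariant convex set.

\subsection{Context}

The density theorem for Kleinian groups is due to Bromberg, Brock--Bromberg, Brock--Canary--Minsky, Ohshika and Namazi--Souto \cite{Bromberg,BB,BCM,Ohshika,NS}. In higher rank, discreteness alone is not enough: Tsouvkas constructed quasi-isometric embeddings of hyperbolic groups that are not limits of Anosov representations \cite{Tsouvkas}.

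The closest earlier work concerns Anosov representations that are themselves reducible. Barbot \cite{Barbot} and Lahn \cite{Lahn} described which twists by characters are Anosov. Bobb and Farre described the convex cores of convex cocompact surface groups fixing a point of $\RP^3$ \cite{BF}, and studied the boundary of the Anosov locus among representations fixing a point \cite{BF2}. Representations with large $\chi$ lie outside the closure of that locus.

Several of our tools come from elsewhere. Lemma \ref{lem:filling} adapts the construction of bending along spiraling leaves with summable weights, due to Ungemach and developed by Bobb and Farre \cite{BF}; the underlying notion of affine lamination is that of Hatcher and Oertel \cite{HO}. The invariant convex sets in \S\ref{sec:cup} generalize the domains of dependence of Mess \cite{Mess}, and the families of lines there are modeled on the fibrations of Danciger, Gu\'eritaud and Kassel \cite{DGKLorentz}. When $\sigma$ is Fuchsian and $\chi=1$, our choice of signs is the anti-de Sitter side of Danciger's transition \cite{Danciger}.

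\subsection{Questions}

Our perturbations use the block decomposition, so they say nothing about Zariski dense points of $\cD$. It would be interesting to treat those that are quasi-isometric embeddings. We also do not know whether $\sigma\oplus\chi_1\oplus\dots\oplus\chi_k$ is always a limit of projective Anosov representations when $k\ge2$.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects background. Section \ref{sec:reducible} describes the reducible points of $\cD$, and Section \ref{sec:convex} constructs convex cocycles and computes their signs. Section \ref{sec:cup} proves Theorem \ref{thm:orthogonal}. Section \ref{sec:cones} shows that the perturbations are convex cocompact. The Main Theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Anosov property}

Fix a hyperbolic metric on $S$. Let $\cG=T^1\widetilde S$, with geodesic flow $\phi_t$, and let $m^\pm\in\partial\Gamma$ be the endpoints of the orbit of $m\in\cG$. A dot denotes the derivative along the flow. A map on $\cG$ is \emph{flow-$C^1$} if it and this derivative are continuous.

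We use the following facts.
\begin{enumerate}
\item[(F1)] The set $\cC$ is open \cite{DGK}. It is invariant under conjugation by $\GL(4,\R)$ and under passing to the dual representation.
\item[(F2)] A limit of discrete and faithful representations $\Gamma\to\SL(4,\R)$ is discrete and faithful \cite{GM87}.
\item[(F3)] A representation is projective Anosov if and only if the ratio of the moduli of its top two eigenvalues grows at least exponentially in the length of the closed geodesic \cite{KP}.
\item[(F4)] Suppose the flat bundle of $\rho$ over $T^1S$ has a continuous field of sharp cones, and time-one parallel transport sends the closure of each cone, minus the origin, into the open cone. Then the bundle has a dominated splitting into a line, which meets the cone, and a hyperplane \cite{BG}. The representation is projective Anosov, and the line and hyperplane at $m$ are the values of its boundary maps at $m^-$ and $m^+$, respectively \cite{BPS}.
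\end{enumerate}

\subsection{Hitchin representations and frames}\label{subsec:frames}

The Hitchin representations into $\SL(3,\R)$ are the holonomies of properly convex projective structures on $S$ \cite{CG}. Let $\sigma$ be one, let $C^*\subset W^*$ be the open cone dual to $C$, and let $\Omega,\Omega^*$ be the projectivizations of $C,C^*$. Both domains are strictly convex, and the boundary maps $\xi:\partial\Gamma\to\partial\Omega$ and $\xi^*:\partial\Gamma\to\partial\Omega^*$ are homeomorphisms \cite{BenoistCD}. The splitting
\[
W=\xi(m^-)\oplus\bigl(\ker\xi^*(m^-)\cap\ker\xi^*(m^+)\bigr)\oplus\xi(m^+)
\]
is constant along orbits, and each summand dominates the next.

Choose a continuous $\sigma$-equivariant frame $e_1(m),e_2(m),e_3(m)$ of these three lines, with $e_1,e_3\in\overline C$ and $\det(e_1,e_2,e_3)>0$. Given $\chi$, choose also a continuous $e_0(m)\in\R_{>0}$ with $e_0(\gamma m)=\chi(\gamma)e_0(m)$. Replace each $e_i$ by its geometric mean over a long orbit segment. Then the frame is flow-$C^1$, and by domination
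\begin{equation}\label{eq:frames}
\dot e_i=-\lambda_ie_i,\qquad \lambda_1>\lambda_2>\lambda_3,
\end{equation}
for continuous functions $\lambda_0,\dots,\lambda_3$ on $T^1S$. We impose no inequality on $\lambda_0$. The dual frame of $W^*$ is $e^1,e^2,e^3$. Note that $e^1,e^3\in\partial C^*$.

\subsection{Cohomology and deformations}

Put $V=W\oplus\R$ and $\rho_0=\sigma\oplus\chi$. The off-diagonal blocks of $\mathfrak{gl}(V)$ are the dual modules
\begin{align*}
U&=\Hom(W,\R)=W^*,&\gamma\cdot\alpha&=\chi(\gamma)\,\alpha\circ\sigma(\gamma)^{-1},\\
U'&=\Hom(\R,W)=W,&\gamma\cdot w&=\chi(\gamma)^{-1}\sigma(\gamma)w.
\end{align*}
For $u\in Z^1(\Gamma,U)$ and $v\in Z^1(\Gamma,U')$, we write $u\cup v\in\R$ for the cup product evaluated on $[S]$. This pairing is perfect on cohomology. Since $\sigma$ is irreducible, $H^0$ and $H^2$ vanish for both modules. A map $F$ from a $\Gamma$-space to $U$ is \emph{$u$-equivariant} if $F(\gamma m)=\gamma\cdot F(m)+u(\gamma)$, and similarly for other modules.

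Each $u\in Z^1(\Gamma,U)$ defines a representation
\[
\eta_u(\gamma)=(1+u(\gamma))\rho_0(\gamma)
\]
preserving the line $\R\subset V$. Every extension of $\sigma$ by the subrepresentation $\chi$ has this form. For $t\neq0$, conjugation by $\diag(1,1,1,t)$ takes $\eta_u$ to $\eta_{tu}$.

\begin{lemma}\label{lem:integrate}
Suppose that $u\cup v=0$ and that $v$ is not a coboundary. Then there is a smooth path of representations
\[
\rho_\eps(\gamma)=\bigl(1+\eps(u(\gamma)-v(\gamma))+O(\eps^2)\bigr)\rho_0(\gamma).
\]
\end{lemma}

\begin{proof}
We use the standard computation of the first two derivatives of the surface relator $\GL(V)^{2g}\to\SL(V)$ \cite{Goldman,GM88}. At $\rho_0$, the kernel of its differential is $Z^1=Z^1(\Gamma,\mathfrak{gl}(V))$. The image is the orthogonal complement, for the trace form, of the centralizer of $\rho_0$. The centralizer is spanned by the projections to $W$ and $\R$, so the image has codimension one in $\mathfrak{sl}(V)$.

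Near $\rho_0$, the representation variety is therefore the zero set of one smooth function $f$ on a manifold with tangent space $Z^1$. In a chart modeled on $Z^1$, the function $f$ has no linear term. Its quadratic term is a nonzero multiple of the $\Hom(\R,\R)$ component of $[Z\cup Z]$, evaluated on $[S]$. This is a nonzero multiple of the cup product of the two off-diagonal blocks of $Z$.

Choose $u'$ with $u'\cup v\ne0$. The function $(\eps,t)\mapsto\eps^{-2}f(\eps(u+tu'-v))$ is smooth, vanishes at $(0,0)$, and has nonzero $t$-derivative there. The implicit function theorem gives the path.
\end{proof}

\section{Reducible representations that preserve a cone}\label{sec:reducible}

Call a matrix \emph{Perron} if its spectral radius is one of its eigenvalues, and call a representation Perron if all its values are. This is a closed condition. It holds on $\cD$ by the Perron--Frobenius theorem.

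Suppose $\rho$ is Perron, $\rho(\gamma)$ has spectral radius $r$, and $r^{-2n}\rho(\gamma)^{2n}\to P$. Then $P\rho(g)$ is Perron for every $g$. In particular,
\begin{equation}\label{eq:perron}
\tr(P\rho(g))\ge0\quad\text{for all }g,\text{ if $P$ has rank one}.
\end{equation}
Inequality \eqref{eq:perron} says that the orbit of a nonzero vector lies in a closed half-space. It cannot hold for a non-elementary subgroup of $\SL(2,\R)$. Indeed, the boundary of the convex cone generated by the orbit would give a finite orbit in $\RP^1$.

\begin{proposition}\label{prop:reducible}
Let $\rho:\Gamma\to\SL(4,\R)$ be discrete, faithful, Perron, semisimple and reducible. Up to conjugation and multiplication by a positive character, $\rho=\sigma\oplus\chi$ with $\sigma$ Hitchin and $\chi$ positive.
\end{proposition}

\begin{proof}
Suppose first that every irreducible summand has dimension at most two. The commutator subgroup $\Gamma'$ then acts through a pair $(j_1,j_2)$ of representations into $\SL(2,\R)$. Elementary subgroups of $\SL(2,\R)$ are solvable. So on a sufficiently deep term $\Delta$ of the derived series, each $j_i$ is trivial or non-elementary, and they are not both trivial.

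Take any $\gamma\in\Delta$ for which $\rho(\gamma)$ has spectral radius $r>1$. Then $P=P_1\oplus P_2$, where $P_i$ is a rank-one projection if $j_i(\gamma)$ has spectral radius $r$, and is zero otherwise. Since \eqref{eq:perron} cannot hold, neither $P_i$ is zero. Thus $j_1$ and $j_2$ have equal spectral radii on all of $\Delta$. Applying this to $\gamma^{2n}g$, we see that the functions $a_i(g)=\tr(P_ij_i(g))$ satisfy $a_1^2=a_2^2$ on $\Delta$. Both equal $1$ at the identity, so they agree on a finite-index subgroup of $\Delta$ whose image has irreducible Zariski closure. As $P\rho(g)$ is Perron, $a_1\ge0$ on that subgroup. This is again impossible.

Hence $\rho=\tau\oplus(\det\tau)^{-1}$ with $\tau$ irreducible of dimension three. Put $\sigma=\tau/\sqrt[3]{\det\tau}$. On $\Gamma'$ we have $\rho=\sigma\oplus1$, so $\sigma|_{\Gamma'}$ is discrete and faithful. The Zariski closure of $\sigma(\Gamma)$ is irreducible, noncompact and not virtually solvable. It is therefore $\SO(2,1)$ or $\SL(3,\R)$, and $\sigma(\Gamma')$ is Zariski dense in it.

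The identity component of the topological closure of $\sigma(\Gamma)$ centralizes the discrete normal subgroup $\sigma(\Gamma')$, so it is trivial. The kernel of $\sigma$ meets $\Gamma'$ trivially, so it is central and hence trivial. Thus $\sigma$ is discrete and faithful.

By Zariski density, some $\gamma\in\Gamma'$ has $\sigma(\gamma)$ proximal. Then $\rho(\gamma)$ is proximal, with attracting line in the three-dimensional summand. By \eqref{eq:perron} and irreducibility, $\tau$ preserves a sharp cone. The quotient of the corresponding convex domain is a surface with fundamental group $\Gamma$. It is closed and orientable, so $\sigma$ is Hitchin and $\det\tau>0$.
\end{proof}

We now fix $\sigma$ and $\chi$. The action on $U$ extends to all functions on $C$ by $\gamma\cdot H=\chi(\gamma)\,H\circ\sigma(\gamma)^{-1}$.

\begin{definition}\label{def:convex}
A cocycle $u\in Z^1(\Gamma,U)$ is \emph{convex} if there is a convex function $H:C\to\R$, homogeneous of degree one, such that
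\[
H-\gamma\cdot H=u(\gamma)\quad\text{for all }\gamma\in\Gamma.
\]
We call $H$ a \emph{potential} for $u$. The cocycle is \emph{filling} if it has a potential that is not linear on the cone over any chord of $\Omega$. Here a chord is a maximal projective segment.
\end{definition}

The sum of a convex cocycle and a filling cocycle is filling. Replacing $(\sigma,\chi)$ by $(\sigma^*,\chi^{-1})$ exchanges $U$ and $U'$. We define convex and filling cocycles in $Z^1(\Gamma,U')$ accordingly, with potentials on $C^*$.

\begin{lemma}\label{lem:potential}
If $\eta_u$ preserves a sharp cone, then $u$ or $-u$ is convex.
\end{lemma}

\begin{proof}
Let $K\subset V$ be the cone. Its projection to $W$ is a $\sigma$-invariant open convex cone, so it is $C$, $-C$ or $W$. After replacing $K$ by $-K$ if necessary, the projection contains $C$.

The function $H(w)=\inf\{t:(w,t)\in K\}$ on $C$ is convex and homogeneous. It is either finite everywhere or identically $-\infty$. If it is finite, invariance of $K$ gives
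\[
H(\sigma(\gamma)w)=\chi(\gamma)H(w)+u(\gamma)(\sigma(\gamma)w),
\]
so $H$ is a potential for $u$. Otherwise the corresponding supremum is finite, because $K$ contains no line, and its negative is a potential for $-u$.
\end{proof}

\section{Convex cocycles}\label{sec:convex}

\subsection{Large characters}

In this subsection, $\chi(c)>\mu_1(c)$. The eigenvalues of $c$ on $U$ are $\chi(c)/\mu_i(c)>1$. Thus $c^{-1}$ is a contraction on $U$, and $c$ is a contraction on $U'$. Let $c^+\in\partial\Gamma$ be the attracting fixed point of $c$.

\begin{lemma}\label{lem:filling}
Both $Z^1(\Gamma,U)$ and $Z^1(\Gamma,U')$ contain filling cocycles.
\end{lemma}

\begin{proof}
It suffices to treat $U$; for $U'$, use $(\sigma^*,\chi^{-1},c^{-1})$. Let $\omega$ be a chord of $\Omega$ with both endpoints in $\xi(\Gamma c^+)$, and let $\alpha\in U$ be a nonzero covector vanishing on $\omega$. We claim that for every compact $Q\subset\Omega$,
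\begin{equation}\label{eq:summable}
\sum_{\gamma\,:\,\gamma\omega\cap Q\ne\emptyset}\|\gamma\cdot\alpha\|<\infty .
\end{equation}
Let $h_1c^+$ and $h_2c^+$ be the endpoints. The $i$th end of $\omega$ stays at bounded Hilbert distance from the orbit of a point under $\{h_ic^n\}_{n\ge0}$. So every $\gamma$ in the sum equals $gc^{-n}h_i^{-1}$ with $n\ge0$ and $g$ in a fixed finite set. Since $c^{-1}$ is a contraction, \eqref{eq:summable} follows.

Choose $p_0\in C$ whose projective class lies on no translate of $\omega$. Choose signs $s_\gamma$ with $s_\gamma(\gamma\cdot\alpha)(p_0)<0$, and set
\[
H_\omega=\sum_{\gamma\in\Gamma}\max\{0,\;s_\gamma\,\gamma\cdot\alpha\}.
\]
A term is nonzero at $p$ only if $\gamma\omega$ separates $[p]$ from $[p_0]$. By \eqref{eq:summable}, $H_\omega$ is a finite convex function.

The translate $g\cdot H_\omega$ is given by the same formula with base point $\sigma(g)p_0$. Therefore $H_\omega-g\cdot H_\omega$ is the sum of the linear functions $s_\gamma\,\gamma\cdot\alpha$ over the translates $\gamma\omega$ that separate the two base points. Hence $H_\omega$ is a potential. It is not linear over any chord that crosses a translate of $\omega$ transversely.

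The orbit $\Gamma c^+$ is dense in $\partial\Gamma$, so every chord crosses some such $\omega$ transversely. This is an open condition, and $T^1S$ is compact. A finite sum of functions $H_\omega$ is therefore the potential of a filling cocycle.
\end{proof}

\begin{lemma}\label{lem:notcoboundary}
If $v\in Z^1(\Gamma,U')$ has a nonlinear potential, then $v$ is not a coboundary.
\end{lemma}

\begin{proof}
Otherwise, subtracting a linear function gives a nonzero invariant convex homogeneous function $H'$ on $C^*$. It is the supremum of the closed, $\Gamma$-invariant set
\[
D'=\{w\in U':w\le H'\text{ on }C^*\}.
\]
Since $c$ is a contraction, $0\in D'$. Thus $H'\ge0$.

Now take $w\in D'$ and a conjugate $b$ of $c$. The top eigenvector of $b^{-1}$ on $U'$ lies in $\overline C$, and the corresponding coordinate is a covector $\ell_b\in\overline{C^*}$ spanning $\xi^*(b^+)$. If $\ell_b(w)>0$, then $b^{-n}\cdot w\to+\infty$ pointwise on $C^*$, contradicting $b^{-n}\cdot w\le H'$. So $\ell_b(w)\le0$. The points $b^+$ are dense, and hence $w\le0$ on $C^*$. Thus $H'\le0$, a contradiction.
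\end{proof}

\subsection{Signs along the flow}

\begin{definition}
A cocycle $u\in Z^1(\Gamma,U)$ is \emph{strict} if there is a flow-$C^1$, $u$-equivariant map $F:\cG\to U$ with $\dot F(e_1)<0$ everywhere. A cocycle $v\in Z^1(\Gamma,U')$ is \emph{strict} if there is a flow-$C^1$, $v$-equivariant map $G:\cG\to U'$ with $e^1(\dot G)>0$ everywhere.
\end{definition}

A partition of unity gives a smooth equivariant map for every cocycle, depending linearly on the cocycle. Since $T^1S$ is compact, strictness is an open condition.

\begin{lemma}\label{lem:strict}
Filling cocycles are strict.
\end{lemma}

\begin{proof}
Let $H$ be a potential exhibiting $u$ as filling, and set
\[
f(m)=H(2e_1(m)+e_3(m))-H(e_1(m)+e_3(m)).
\]
Then $f(\gamma m)=\chi(\gamma)f(m)+u(\gamma)(e_1(\gamma m))$. Take any continuous $u$-equivariant map $F_0:\cG\to U$. The map $F_1=F_0+(f-F_0(e_1))e^1$ is also continuous and $u$-equivariant, and $F_1(e_1)=f$.

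Fix $m$, and put $h(s)=H(se_1(m)+e_3(m))$. By homogeneity and \eqref{eq:frames},
\[
F_1(\phi_tm)(e_1(m))=\frac{h(2s_t)-h(s_t)}{s_t},\qquad
s_t=\exp\Bigl(-\int_0^t(\lambda_1-\lambda_3)(\phi_{t'}m)\,dt'\Bigr).
\]
As $t$ increases, $s_t$ decreases from $\infty$ to $0$. The function $h$ is convex and not affine, so this difference quotient is non-increasing and nonconstant in $t$. By continuity and compactness of $T^1S$, there is a single $T>0$ such that
\[
\bigl(F_1(\phi_Tm)-F_1(\phi_{-T}m)\bigr)(e_1(m))<0\quad\text{for all }m.
\]
The average $F(m)=\frac1{2T}\int_{-T}^TF_1(\phi_tm)\,dt$ shows that $u$ is strict.

For $v$ with potential $H'$, start from $H'(2e^1+e^3)-H'(e^1+e^3)$. Since $\dot e^i=+\lambda_ie^i$, the difference quotient is now non-decreasing. The same construction gives $e^1(\dot G)>0$.
\end{proof}

\section{Families of lines and the cup product}\label{sec:cup}

Fix a convex cocycle $u\in Z^1(\Gamma,U)$ with potential $H$. Let $S^*=\Omega^*/\Gamma$, and choose a smooth $\sigma^*$-equivariant section $q:\Omega^*\to C^*$. We write $\langle\cdot,\cdot\rangle$ for the pairing of $W^*$ with $W$.

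A smooth $u$-equivariant map $X:\Omega^*\to U$ defines an equivariant family of affine lines $X(x)+\R q(x)$. Define a field $M_X$ of endomorphisms of $T\Omega^*$ by
\[
dX\equiv dq\circ M_X\pmod q .
\]
It satisfies $\gamma^*M_X=\chi(\gamma)M_X$. Its real eigenvalues correspond to the focal points of the family.

\subsection{Existence of a focal point}

\begin{proposition}\label{prop:focal}
For every smooth $u$-equivariant map $X$, the endomorphism $M_X$ has a real eigenvalue at some point.
\end{proposition}

\begin{proof}
Suppose not. Then $M=M_X$ can be written uniquely as $M=a+bJ$ with $b>0$ and $J^2=-1$. The complex structure $J$ is $\Gamma$-invariant, and we use it to orient $S^*$.

\medskip\noindent\textbf{An invariant one-form.}
The set
\[
D=\{\alpha\in U:\alpha\le H\text{ on }C\}
\]
is nonempty, closed and convex. It is invariant under the affine action $\alpha\mapsto\gamma\cdot\alpha+u(\gamma)$, and $D-\overline{C^*}\subset D$. Every outward conormal to $D$ therefore lies in $\overline C$. Every line with direction in $C^*$ meets $\partial D$ exactly once, transversely to all support planes there.

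Let $Y(x)=X(x)+t(x)q(x)$ be the point of $\partial D$ on the line indexed by $x$. The map $(x,t)\mapsto X(x)+tq(x)$ is a local diffeomorphism, because $M+t$ is always invertible. Hence $Y$ is an equivariant, locally bi-Lipschitz map onto an open subset of $\partial D$.

For almost every $x$, there is a unique outward conormal $p(x)\in\overline C$ at $Y(x)$ with $\langle q,p\rangle=1$. The map $p$ is $\sigma$-equivariant and locally bounded. Thus
\[
\theta=\langle dq,p\rangle
\]
descends to a bounded measurable one-form on $S^*$. We show that $d\theta$ is nonnegative and bounds the curvature of $\partial D$.

\medskip\noindent\textbf{The smooth computation.}
Suppose for the moment that $\partial D$ is smooth. Then $\langle dY,p\rangle=0$, and the second fundamental form
\[
B(w,w')=\langle dY(w),dp(w')\rangle
\]
is symmetric and positive semidefinite. Put $E=(M+t)^{-1}$. Since $dY\equiv dq\circ(M+t)$ modulo $q$, pairing with $p$ gives
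\[
dq(w)=dY(Ew)+\theta(w)q .
\]
Differentiating $\langle q,p\rangle=1$ gives $\langle q,dp\rangle=-\theta$. It follows that
\[
d\theta(w,w')=\langle dq(w'),dp(w)\rangle-\langle dq(w),dp(w')\rangle=B(Ew',w)-B(Ew,w').
\]
Now $E=a'-b'J$ for a scalar $a'$, with $b'=b/((a+t)^2+b^2)>0$. Therefore
\begin{equation}\label{eq:dtheta}
d\theta(w,Jw)=b'\bigl(B(w,w)+B(Jw,Jw)\bigr).
\end{equation}

\medskip\noindent\textbf{Removing smoothness.}
Choose linear coordinates $(y,z)\in\R^2\times\R$ on $U$ with the positive $z$-axis in $C^*$. Then $D=\{z\le-f(y)\}$ for a Lipschitz convex function $f$. Let $f_k$ be mollifications of $f$. The sets $\{z\le-f_k(y)\}$ also have their conormals in $\overline C$, so they define maps $Y_k$ and one-forms $\theta_k$ on $\Omega^*$. These satisfy \eqref{eq:dtheta}, whose proof did not use equivariance.

We have $Y_k\to Y$ locally uniformly. Gradients of convex functions converge at points where the limit is differentiable, so $\theta_k\to\theta$ almost everywhere, with local uniform bounds.

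On a small disc in $\Omega^*$, the maps $y\circ Y_k$ are uniformly bi-Lipschitz charts, and $b'$ is bounded below. By \eqref{eq:dtheta}, there is $\kappa>0$ such that on this disc
\[
d\theta_k\ge\kappa\,(y\circ Y_k)^*(\Delta f_k\,|dy|).
\]
Passing to the limit against nonnegative test functions, we obtain $d\theta\ge\kappa\,(y\circ Y)^*\Delta f$ as distributions. Here $\Delta f$ is a nonnegative measure.

Thus $d\theta$ is a nonnegative measure on the closed surface $S^*$. Its total mass is zero, so $\Delta f$ vanishes on the image of $y\circ Y$. A harmonic convex function is locally affine, and hence the projective class $[p]$ is locally constant. As $\Omega^*$ is connected, $[p]$ is a $\sigma$-invariant line in $W$. This contradicts irreducibility.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orthogonal}}

Regard $U$ and $U'$ as flat bundles over $S^*$. Let $\mathcal B$ be the rank three bundle of $U'$-valued one-forms $\beta$ such that
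\[
\langle q,\beta\rangle=0\quad\text{and}\quad B_\beta(w,w')=\langle dq(w),\beta(w')\rangle\text{ is symmetric}.
\]
Write $\beta\ge0$ if $B_\beta$ is positive semidefinite. These conditions are $\Gamma$-invariant.

A smooth $u$-equivariant map $X$ defines a section $Q_X$ of $\mathcal B^*\otimes\Lambda^2T^*S^*$ by
\[
Q_X(\beta)(w,w')=\langle dX\wedge\beta\rangle(w,w')=B_\beta(M_Xw,w')-B_\beta(M_Xw',w).
\]
If $B_\beta=\ell\otimes\ell$, then $Q_X(\beta)=(\ell\circ M_X)\wedge\ell$. By Proposition \ref{prop:focal}, there is a point at which $Q_X$ vanishes on some nonzero $\beta\ge0$.

Orient $S^*$ compatibly with $S$. Let $\mathcal O$ be the set of continuous sections of $\mathcal B^*\otimes\Lambda^2T^*S^*$ that are everywhere positive on all nonzero $\beta\ge0$. It is a nonempty open convex cone. The sections $Q_X$ form an affine space disjoint from $\mathcal O$ and from $-\mathcal O$. By the Hahn--Banach and Riesz theorems, there are nonzero $\mathcal B$-valued measures $\beta_\pm\ge0$ with
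\[
\int_{S^*}\langle dX\wedge\beta_-\rangle\le0\le\int_{S^*}\langle dX\wedge\beta_+\rangle\quad\text{for all }X.
\]
We may add to $X$ any smooth section of the flat bundle $U$. So both integrals are independent of $X$, and $\beta_\pm$ are closed currents. Some convex combination $\beta$ of $\beta_+$ and $\beta_-$ satisfies
\begin{equation}\label{eq:zero}
\int_{S^*}\langle dX\wedge\beta\rangle=0 .
\end{equation}
It is closed, nonnegative and nonzero.

Lift $\beta$ to $\Omega^*$ and write $\beta=d\Psi$ for a $W$-valued distribution $\Psi$. Then $\Psi$ is $v$-equivariant for a cocycle $v\in Z^1(\Gamma,U')$, and \eqref{eq:zero} says that $u\cup v=0$.

Pull $\Psi$ back to $C^*$, and put $H'(\alpha)=\langle\alpha,\Psi\rangle$. This is homogeneous of degree one. Since $\langle q,d\Psi\rangle=0$, the gradient of $H'$ is $\Psi$. Its Hessian is positive semidefinite and nonzero, because $B_\beta$ is. Hence $H'$ is a nonlinear convex function, and it is a potential for $v$. By Lemma \ref{lem:notcoboundary}, $v$ is not a coboundary. \qed

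\section{Invariant cones}\label{sec:cones}

We now show that strict cocycles move $\rho_0$ into $\cC$. Along an orbit, the growth rates $\lambda_0$ and $\lambda_1$ may overtake each other arbitrarily often. The perturbation couples the two corresponding coordinates with positive coefficients, which keeps their ratio positive.

\begin{theorem}\label{thm:cones}
Suppose that $\chi$ is large and that $u,v$ are strict. Let $\rho_\eps$ be a smooth path of representations with
\[
\rho_\eps(\gamma)=\bigl(1+\eps(u(\gamma)-v(\gamma))+O(\eps^2)\bigr)\rho_0(\gamma).
\]
Then $\rho_\eps\in\cC$ for all sufficiently small $\eps>0$.
\end{theorem}

\begin{proof}
\textbf{An equivariant frame.}
Let $F$ and $G$ witness strictness, and put $\Theta=F-G:\cG\to\mathfrak{gl}(V)$. Choose a smooth compactly supported function $\psi$ on $\cG$ whose translates sum to $1$. Define
\[
g_\eps(m)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}m)\,\rho_\eps(\gamma)\bigl(1+\eps\Theta(\gamma^{-1}m)\bigr)\rho_0(\gamma)^{-1}.
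\]
Then $g_\eps(\gamma m)=\rho_\eps(\gamma)g_\eps(m)\rho_0(\gamma)^{-1}$. As $\Theta$ is $(u-v)$-equivariant, we have $g_\eps=1+\eps\Theta+O(\eps^2)$ on compact sets, together with the flow derivative. For small $\eps$, the vectors $g_\eps e_0,\dots,g_\eps e_3$ form a $\rho_\eps$-equivariant frame of $V$.

Write a constant vector in this frame along an orbit. Let $y$ be its $e_0$-coordinate, $x$ its $e_1$-coordinate, and $z\in\R^2$ the remaining two. By \eqref{eq:frames},
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot x&=\lambda_1x+\eps\,b\,y,\\
\dot y&=\lambda_0y+\eps\,(a\,x+\mathbf a\cdot z),\\
\dot z&=\diag(\lambda_2,\lambda_3)z+\eps\,\mathbf b\,y,
\end{aligned}
\end{equation}
up to errors $O(\eps^2)\|(x,y,z)\|$. The first-order coefficients are the entries of $-\dot\Theta$. In particular,
\[
a=-\dot F(e_1)/e_0>0,\qquad b=e_0\,e^1(\dot G)>0 .
\]
All coefficients descend to $T^1S$, so the errors are uniform. Fix $0<\delta\le N$ with
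\[
a,\ b,\ \lambda_1-\lambda_2\ge\delta,\qquad|\lambda_0-\lambda_1|,\ |\mathbf a|,\ |\mathbf b|\le N .
\]

\medskip\noindent\textbf{The cone.}
In the affine coordinates $r=y/x$ and $\zeta=z/x$, for $r\ge0$ and bounded $\zeta$, system \eqref{eq:ode} becomes
\begin{align*}
\dot r&=(\lambda_0-\lambda_1)r-\eps br^2+\eps(a+\mathbf a\cdot\zeta)+O\bigl(\eps^2(1+r)^2\bigr),\\
\dot\zeta&=\diag(\lambda_2-\lambda_1,\lambda_3-\lambda_1)\zeta+\eps r(\mathbf b-b\zeta)+O\bigl(\eps^2(1+r)\bigr).
\end{align*}
Put $R=2N/\delta\ge2$, and consider the compact convex set
\[
K_\eps=\Bigl\{(r,\zeta):\ 0\le r\le R/\eps,\quad|\zeta|\le R,\quad(R|\zeta|)^R\le1+r\Bigr\}.
\]
It has nonempty interior. We check that, for small $\eps$, the vector field points strictly inward along each of its four faces.
\begin{enumerate}
\item On $r=0$ we have $|\zeta|\le1/R$. So $\dot r\ge\eps\delta/2-O(\eps^2)>0$.
\item On $r=R/\eps$ we have $\dot r\le(N-\delta R)R/\eps+O(1)=-NR/\eps+O(1)<0$.
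\item On $|\zeta|=R$ we have $\frac d{dt}|\zeta|\le-\delta R+\eps r(N-\delta R)+O(\eps)<0$.
\item On $(R|\zeta|)^R=1+r$, the coordinate $r$ is bounded independently of $\eps$, and $|\zeta|\ge1/R$. Hence $\dot r\ge-Nr-O(\eps)$ and $\frac d{dt}|\zeta|\le-\delta|\zeta|+O(\eps)$. This gives
\[
\frac d{dt}\bigl(1+r-(R|\zeta|)^R\bigr)\ge-Nr+R\delta(1+r)-O(\eps)>0 .
\]
\end{enumerate}
The cone over the interior of $K_\eps$, with $x>0$, satisfies the hypothesis of (F4). Therefore $\rho_\eps$ is projective Anosov.

\medskip\noindent\textbf{Convexity.}
Let $\xi_\eps$ and $\xi_\eps^*$ be the boundary maps. Orient the line $\xi_\eps(m^-)$ by the condition $x>0$. This orientation is continuous and equivariant. It depends only on $m^-$, because the fibers of $m\mapsto m^-$ are connected. Orient the line of covectors $\xi_\eps^*(m^+)$ so that it is positive on this ray. For the same reason, this orientation depends only on $m^+$.

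We obtain invariant sets of rays in $V$ and in $V^*$ whose pairings are all nonnegative. We claim that each set spans. Take $c$ with $\chi(c)>\mu_1(c)$. Then $\rho_0(c)$ is proximal with attracting line $\R$. The images of the conjugates of $c^{-1}$ are proximal with attracting lines in $W$, and three of these lines span $W$. For small $\eps$, the attracting lines of the same four elements under $\rho_\eps$ span $V$, and they are values of $\xi_\eps$. The dual argument is identical.

The interior of the convex cone generated by the rays in $V$ is thus nonempty, sharp and invariant. Hence $\rho_\eps\in\cC$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Reducible representations}

\begin{theorem}\label{thm:approx}
Let $\sigma$ be Hitchin, let $\chi$ be any positive character, and let $u\in Z^1(\Gamma,U)$ be convex. Then $\eta_u\in\overline\cC$.
\end{theorem}

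\begin{proof}
Suppose first that $\chi$ is not large. For $0<s<1$, we have $\chi^s\le\mu_1^s$. By (F3), $\sigma\oplus\chi^s$ is projective Anosov, so it lies in $\cC$. Every extension of $\sigma$ by $\chi^s$ can be conjugated arbitrarily close to this sum, so it lies in $\cC$ by (F1). Since $H^2$ vanishes, the spaces of cocycles for the characters $\chi^s$ form a vector bundle over the parameter $s$. Thus $\eta_u$ is a limit of such extensions as $s\to1$.

Now suppose that $\chi$ is large. By Lemma \ref{lem:filling}, there are filling cocycles $u_1\in Z^1(\Gamma,U)$ and $v_1\in Z^1(\Gamma,U')$. Since $u=\lim_{s\to0^+}(u+su_1)$ and $\overline\cC$ is closed, we may assume that $u$ is filling. It is then strict, by Lemma \ref{lem:strict}.

Theorem \ref{thm:orthogonal} gives a convex cocycle $v_0$, not a coboundary, with $u\cup v_0=0$. Choose $u'$ with $u'\cup v_0=1$. For small $t>0$, put
\[
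v^t=v_0+tv_1,\qquad u^t=u-\frac{u\cup v^t}{u'\cup v^t}\,u'.
\]
Then $v^t$ is filling, hence strict, and it is not a coboundary. We have $u^t\cup v^t=0$. Also $u^t\to u$ as $t\to0$, so $u^t$ is strict.

Fix such a $t$. Lemma \ref{lem:integrate} gives a path $\rho_\eps$ tangent to $u^t-v^t$. By Theorem \ref{thm:cones}, $\rho_\eps\in\cC$ for small $\eps>0$. Conjugate $\rho_\eps$ by $\diag(1,1,1,\eps^{-1})$. This divides the $\Hom(W,\R)$ block by $\eps$ and multiplies the $\Hom(\R,W)$ block by $\eps$. The conjugates converge to $\eta_{u^t}$ as $\eps\to0$. So $\eta_{u^t}\in\overline\cC$, and letting $t\to0$ gives $\eta_u\in\overline\cC$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:semisimple}]
We have already noted that (3) implies (2). Theorem \ref{thm:approx}, with $u=0$, shows that (3) implies (1). Under either (1) or (2), the representation is discrete, faithful and Perron, so Proposition \ref{prop:reducible} gives (3).
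\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:density} in the reducible case]
Let $\rho\in\cD$ be reducible. Its semisimplification is a limit of conjugates of $\rho$, so it is discrete, faithful and Perron. By Proposition \ref{prop:reducible}, the composition factors are $\sigma$ and $\chi$, up to scaling. After passing to the dual if necessary, $\rho$ preserves a line, so $\rho=\eta_u$. By Lemma \ref{lem:potential}, and since $\eta_u$ is conjugate to $\eta_{-u}$, we may assume that $u$ is convex. Now apply Theorem \ref{thm:approx}.
\end{proof}

\subsection{Irreducible representations}

\begin{proof}[Proof of Main Theorem \ref{main:density} in the irreducible case]
Let $\rho\in\cD$ be irreducible and not Zariski dense, and let $K$ be an invariant sharp cone. If $\rho$ were reducible on a finite-index normal subgroup, Clifford's theorem would split the restriction into irreducible summands of equal dimension. This contradicts Proposition \ref{prop:reducible}, so $\rho$ is strongly irreducible.

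By \cite{BenoistCones}, some $\rho(\gamma)$ and its inverse are both proximal. The identity component of the Zariski closure is therefore semisimple and absolutely irreducible. The proper subgroups of $\SL(4,\mathbb C)$ with these properties are the symmetric cube of $\SL(2,\mathbb C)$, $\mathrm{Sp}(4,\mathbb C)$ and $\SO(4,\mathbb C)$. So $\rho$ preserves, up to sign, a nondegenerate real bilinear form $B$ that is skew or symmetric.

Let $e\in\overline K$ be an attracting eigenvector of $\rho(\gamma)$. Then $B(e,\cdot)$ is an attracting eigenvector for the dual action of $\gamma$, so we may assume that it is nonnegative on $K$. Let $\Gamma_0$ be the subgroup, of index at most two, that preserves $B$.

\medskip\noindent\textbf{$B$ is skew.}
For $g\in\Gamma_0$, both $B(e,\rho(g)e)$ and $B(\rho(g)e,e)=B(e,\rho(g)^{-1}e)$ are nonnegative. Hence both vanish, contradicting strong irreducibility.

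\medskip\noindent\textbf{$B$ is definite.}
This is impossible, since $\rho(\Gamma)$ is infinite and discrete.

\medskip\noindent\textbf{$B$ is Lorentzian.}
Then $\Gamma_0=\Gamma$, and $e$ is null. The function $B(e,\cdot)$ has opposite signs on the two halves of the null cone. If some element exchanged the halves, then by strong irreducibility the orbit of $e$ would contain vectors on which this function takes both signs. So $\rho$ takes values in $\SO_\circ(3,1)$. By the density theorem for Kleinian surface groups \cite{BCM}, $\rho$ is a limit of quasi-Fuchsian representations. These lie in $\cC$.

\medskip\noindent\textbf{$B$ has signature $(2,2)$.}
On a finite-index subgroup, $\rho=j_1\otimes j_2$ for non-elementary representations $j_i$ into $\SL(2,\R)$. If one of $j_1(g),j_2(g)$ has non-real eigenvalues, then so does the other, because $\rho(g)$ is Perron. Then $\rho(g)$ generates a bounded group, which is impossible. So neither factor has elliptic elements, and both have discrete image \cite[\S8.3]{Beardon}.

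If $j_1$ had a nontrivial kernel, then $j_2$ would be faithful on this non-solvable group. It would be non-elementary and Perron there, which \eqref{eq:perron} forbids. So $j_1$ is Fuchsian, and by symmetry so is $j_2$. By (F3), $\rho$ is projective Anosov. Thus $\rho\in\cC$.
\end{proof}

\end{document}
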